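\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\Qh}{\mathrm{Q}^{\mathrm{h}}}
\newcommand{\Qw}{\mathrm{Q}_w}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\onu}{\overline{\nu}}

\title{Bavard's duality theorem for iterated mixed commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_1,\dots,N_r$ be normal subgroups of a group $G$, and let $w$ be an iterated commutator of $r$ distinct letters. We prove that the stable word length with respect to the elements $w(g_1,\dots,g_r)$, $g_i\in N_i$, is computed exactly by homogeneous quasimorphisms. The case $r=2$, $N_1=G$ is the mixed Bavard duality of Kawasaki, Kimura, Matsushita and Mimura. We determine the words for which the formula has its classical form, with the constant $1/2$, and we show that normality cannot be weakened to subnormality.

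As an application, stable $w$-length equals stable commutator length in every perfect group. For the lower central words, Calegari and Zhuang had proved this up to a factor of $2^{r-2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasimorphisms and mixed commutator length}
The \emph{defect} of a real-valued function $f$ on a group $G$ is
\[
D(f)=\sup_{g,h\in G}|f(gh)-f(g)-f(h)|.
\]
We call $f$ a \emph{homogeneous quasimorphism} if $D(f)<\infty$ and $f(g^n)=nf(g)$ for all $g\in G$ and $n\in\ZZ$. These functions form a vector space $\Qh(G)$, which contains the space $\HH^1(G)$ of homomorphisms to $\RR$.

For normal subgroups $K$ and $L$ of $G$, a \emph{$(K,L)$-commutator} is an element $[a,b]=aba^{-1}b^{-1}$ with $a\in K$ and $b\in L$. Let $\cl_{K,L}$ be the word length on $[K,L]$ with respect to these elements, and set $\scl_{K,L}(x)=\lim_n\cl_{K,L}(x^n)/n$. The usual stable commutator length is $\scl_G=\scl_{G,G}$. Our starting point is the following theorem, in which the superscript $G$ denotes invariance under conjugation by $G$.

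\begin{thm}[Kawasaki--Kimura--Matsushita--Mimura \cite{KKMM}]\label{thm KKMM}
Let $N$ be a normal subgroup of $G$. For every $x\in[G,N]$,
\[
\scl_{G,N}(x)=\frac12\sup_{f\in\Qh(N)^G-\HH^1(N)^G}\frac{|f(x)|}{D(f)}.
\]
\end{thm}

The case $N=G$ is due to Bavard \cite{Bavard}, and the case $N=[G,N]$ to Kawasaki and Kimura \cite{KK}. Theorem \ref{thm KKMM} has since been extended from elements to chains \cite{KKMMM24} and refined to an isometric duality of normed spaces \cite{KKMMM26}. All these results concern single brackets in which one entry ranges over the whole group.

Iterated brackets were studied by Calegari and Zhuang \cite{CZ}. Let
\[
\gamma_r=[X_1,[X_2,\cdots[X_{r-1},X_r]\cdots]].
\]
Let $\beta_0$ be a letter, and let $\beta_{k+1}$ be the commutator of two copies of $\beta_k$ in disjoint sets of letters. In a perfect group, they showed that stable $\gamma_r$-length lies between $\scl_G$ and $2^{r-2}\scl_G$, and they proved a duality for it up to a factor of $2$. For $\beta_2$ they proved a duality up to a factor of $4$, in perfect groups with $\scl_G=0$. The dual objects there are functions whose defect may be infinite. The same is true of the results on general conjugation-invariant norms in \cite{Ka17} and \cite{Kedra}.

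\subsection{$w$-commutator length and its stabilization}
We prove an exact duality, with ordinary quasimorphisms, for every iterated bracket of arbitrary normal subgroups.

\emph{Outer commutator words} are defined recursively. A letter is such a word, and so is $[u,v]$ whenever $u$ and $v$ are such words with no letter in common. The \emph{subwords} of $w$ are the words that occur in its construction, including $w$ itself.

Let $w=[u,v]$ be an outer commutator word in the letters $X_1,\dots,X_r$, and let $N_1,\dots,N_r$ be normal subgroups of $G$. For a subword $p$, let $S_p$ be the set of values of $p$ when each $X_i$ ranges over $N_i$, and let $N_p$ be the subgroup generated by $S_p$. We call the elements of $S_w$ \emph{$w$-commutators}. Let $\cl_w$ be the word length on $N_w$ with respect to $S_w$, and set
\[
\scl_w(x)=\lim_{n\to\infty}\frac{\cl_w(x^n)}{n}.
\]
When all $N_i$ equal $G$, this is the stable $w$-length of \cite{CZ}.

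On the dual side, let $\Qw$ be the space of those $f\in\Qh(N_w)$ that are bounded on $S_w$. The \emph{$w$-defect} of $f\in\Qw$ is the finite number
\[
D_w(f)=\sup\{|f(sy)-f(y)| \mid s\in S_w,\ y\in N_w\}.
\]
We also write $\Qh(K,L)$ for the space of those $f\in\Qh(K\cap L)$ that are bounded on the $(K,L)$-commutators. Finally, we say that $(w;N_1,\dots,N_r)$ is \emph{balanced} if
\[
N_uN_v\subset N_pN_q\quad\text{for every subword $[p,q]$ of $w$.}
\]

\begin{thm}[Bavard's duality theorem for iterated mixed commutators]\label{main thm}
Let $w=[u,v]$ be an outer commutator word, let $N_1,\dots,N_r$ be normal subgroups of a group $G$, and let $x\in N_w$.
\begin{enumerate}[$(1)$]
\item Every non-zero $f\in\Qw$ satisfies $0<2D(f)\le D_w(f)$, and
\[
\scl_w(x)=\max_{f\in\Qw-\{0\}}\frac{|f(x)|}{D_w(f)}.
\]
\item If $(w;N_1,\dots,N_r)$ is balanced, then $D_w=2D$ on $\Qw$, and
\[
\scl_w(x)=\scl_{N_u,N_v}(x)=\frac12\sup_{f\in\Qh(N_u,N_v)-\HH^1(N_u\cap N_v)}\frac{|f(x)|}{D(f)}.
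\]
\end{enumerate}
\end{thm}

The word $[X_1,X_2]$ is balanced for every pair of normal subgroups, so (2) computes $\scl_{K,L}$ for all $K$ and $L$. Moreover $\Qh(G,N)=\Qh(N)^G$, because $f([g,h^n])$ differs from $n(f(ghg^{-1})-f(h))$ by at most $D(f)$. Hence Theorem \ref{thm KKMM} is a special case of Theorem \ref{main thm}. It is not used in the proof.

\subsection{Conjugation-invariant norms and derived words}
For single brackets, all commutators of elements of $N_w$ have length at most $1$, and this allows one to linearize the problem. For iterated brackets no such bound is given. We overcome this with a theorem on norms.

In this paper a \emph{norm} on a group $M$ is a conjugation-invariant function $\nu\colon M\to[0,\infty)$ with $\nu(1)=0$, $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)+\nu(y)$. It may vanish on non-trivial elements. Its \emph{stabilization} is $\onu(x)=\lim_n\nu(x^n)/n$. Let $B_k(M)$ be the set of values of $\beta_k$ in $M$.

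\begin{thm}[Duality for norms]\label{thm norm}
Let $\nu$ be a norm on $M$ such that $\nu\le1$ on $B_k(M)$ for some $k\ge1$. For every $x\in M$ there exists $f\in\Qh(M)$ with
\[
|f|\le\nu,\qquad f(x)=\onu(x),\qquad D(f)\le\tfrac12.
\]
\end{thm}

The main step is to show that multiplication by a commutator changes $\onu$ by a bounded amount. The constant $1/2$ then comes from the next proposition, which is proved with a finite cover of the one-holed torus.

\begin{prop}\label{prop defect}
For every $f\in\Qh(M)$ and every $k\ge1$,
\[
\sup\{|f(sy)-f(y)| \mid s\in B_k(M),\ y\in M\}=2D(f).
\]
\end{prop}

Theorem \ref{thm norm} also gives an exact duality for every word that defines a solvable variety. We do not settle the case of arbitrary words; see Remark \ref{rem words}.

\subsection{On the coincidence of $\scl_w$ and $\scl_{N_u,N_v}$}
Theorem \ref{main thm} has the following consequences.

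\begin{cor}\label{cor}
Let $G$ be a group and $w=[u,v]$ an outer commutator word.
\begin{enumerate}[$(1)$]
\item Let $w=\gamma_r$ and $(N_1,\dots,N_r)=(G,\dots,G,N)$. Then $\scl_w=\scl_{G,L}$, where $L=[G,[G,\cdots[G,N]\cdots]]$ with $r-2$ copies of $G$.
\item Let $w=\beta_k$, and let all $N_i$ equal $G$. Then $\scl_w=\scl_{G^{(k-1)}}$ on the $k$-th derived subgroup $G^{(k)}$.
\item If $G$ is perfect and all $N_i$ equal $G$, then $\scl_w=\scl_G$.
\item If $G$ is amenable, satisfies a non-trivial law, or is a subgroup of $\mathrm{PL}^+([0,1])$, then $\scl_w=0$.
\end{enumerate}
\end{cor}

Part (3) replaces the factor $2^{r-2}$ of \cite{CZ} by $1$ and applies to all outer commutator words. For these words, part (4) answers \cite[Question 5]{CaLaws} in the negative.

The balance condition is exactly what the classical form of the duality requires.

\begin{thm}\label{thm class}
Let $w=[u,v]$ be an outer commutator word and $F$ the free group on its letters. Take all $N_i$ equal to the ambient group. The following are equivalent.
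\begin{enumerate}[$(1)$]
\item $(w;F,\dots,F)$ is balanced.
\item In every group, $\scl_w(x)=\frac12\sup_{f\in\Qw-\{0\}}|f(x)|/D(f)$ for all $x\in N_w$.
\item In every group, $\scl_w=\scl_{N_u,N_v}$.
\item $\scl_w(w)=1/2$ in $F$.
\end{enumerate}
If these conditions fail, then $\scl_w(w)\ge3/4$.
\end{thm}

The words $\gamma_r$, $\beta_k$ and $[\gamma_r,\gamma_s]$ satisfy (1), whereas $[X,\beta_2]$ does not. Calegari and Zhuang proved $\scl_{\gamma_r}(\gamma_r)\le1-2^{1-r}$ and asked whether this is sharp \cite[Section 2]{CZ}. By Theorem \ref{thm class}, the value is $1/2$ for every $r\ge2$.

\subsection{Organization of this paper}
Section \ref{sec prelim} collects elementary facts on $w$-commutators and the $w$-defect. Section \ref{sec norm} contains the main estimate for norms and the construction of quasimorphisms. In Section \ref{sec geom} we prove Proposition \ref{prop defect} and Theorem \ref{thm norm}, and in Section \ref{sec main} we prove Theorem \ref{main thm}. Section \ref{sec appl} contains the proofs of Corollary \ref{cor} and Theorem \ref{thm class}, and a counterexample for subnormal subgroups.

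A supremum or maximum over the empty set is $0$. As in \cite{KKMM}, $a\sim_Cb$ means $|a-b|\le C$.

\section{$w$-commutators and the $w$-defect}\label{sec prelim}

We use the following standard facts \cite[Section 2.2]{Ca}. If $D(f)<\infty$, then $\lim_nf(x^n)/n$ exists and differs from $f(x)$ by at most $D(f)$. Every $f\in\Qh(M)$ is conjugation-invariant and additive on commuting elements. It also satisfies
\begin{equation}\label{eq Bavard}
D(f)=\sup_{a,b\in M}|f([a,b])|
\end{equation}
(\cite[Lemma 3.6]{Bavard}, \cite[Lemma 2.24]{Ca}). We also use the identities
\begin{gather}
[aa',b]=a[a',b]a^{-1}\cdot[a,b],\qquad [a,bb']=[a,b]\cdot b[a,b']b^{-1},\label{eq comm}\\
(xy)^ny^{-n}=x\cdot yxy^{-1}\cdots y^{n-1}xy^{-(n-1)}.\label{eq power}
\end{gather}
Every norm satisfies $\nu([a,b])\le2\min\{\nu(a),\nu(b)\}$ and $\onu(x^n)=|n|\,\onu(x)$.

\begin{lem}\label{lem basic}
\begin{enumerate}[$(1)$]
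\item For every subword $p$ of $w$, the set $S_p$ is closed under inversion and under conjugation by $G$. For every subword $[p,q]$, we have $N_{[p,q]}=[N_p,N_q]\subset N_p\cap N_q$.
\item $B_{k+1}(M)\subset B_k(M)$ for every group $M$ and every $k\ge0$.
\item $B_k(N_w)\subset S_w$ for all sufficiently large $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $p$ and $q$ have no common letter, $S_{[p,q]}=\{[a,b]\mid a\in S_p,\ b\in S_q\}$. The first assertion of (1) follows by induction, using $[a,b]^{-1}=[bab^{-1},b^{-1}]$. In $G/N_{[p,q]}$ the generators of $N_p$ commute with those of $N_q$, which gives the second.

Part (2) follows by induction from $B_1(M)\subset M=B_0(M)$. For (3), note that $B_0(N_w)\subset N_i$ for all $i$, and that $B_k(N_w)\subset S_p\cap S_q$ implies $B_{k+1}(N_w)\subset S_{[p,q]}$.
\end{proof}

In particular, $\cl_w$ is a norm on $N_w$.

\begin{lem}\label{lem Lip}
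Let $\nu$ be a norm on $M$, and let $x,y\in M$.
\begin{enumerate}[$(1)$]
\item $|\onu(xy)-\onu(y)|\le\nu(x)$.
\item If $f\in\Qh(M)$ and $|f|\le\nu$, then $|f(xy)-f(y)|\le\nu(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq power}, $\nu((xy)^ny^{-n})\le n\nu(x)$. Hence
\[
|\nu((xy)^n)-\nu(y^n)|\le n\nu(x)\quad\text{and}\quad n|f(xy)-f(y)|\le n\nu(x)+D(f).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{cor}\label{cor Dw}
For $f\in\Qw$, the number $D_w(f)$ is the least $C\ge0$ with $|f|\le C\cdot\cl_w$. In particular, $|f|\le D_w(f)\cdot\scl_w$, and $(\Qw,D_w)$ is a normed vector space.
\end{cor}
\begin{proof}
Induction on $\cl_w$ gives $|f|\le D_w(f)\cdot\cl_w$. Minimality follows from Lemma \ref{lem Lip} (2) with $\nu=C\cdot\cl_w$. The inequality for $\scl_w$ follows from homogeneity.
\end{proof}

\section{Conjugation-invariant norms}\label{sec norm}

\subsection{Multiplication by a commutator}
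In this subsection $\nu$ is a norm on $M$. We write $B_j=B_j(M)$ and assume that $\nu\le1$ on $B_k$, where $k\ge1$.

\begin{prop}\label{prop bounded}
There exists $C\ge0$ such that $|\onu([a,b]y)-\onu(y)|\le C$ for all $a,b,y\in M$.
\end{prop}

For $1\le j\le k$ and $R\ge1$, set
\[
\psi_j(R)=\sup\{|\onu([a,b]y)-\onu(y)| \mid a,b\in B_{j-1},\ y\in M,\ \nu(a),\nu(b),\nu(y)\le R\}.
\]
By Lemma \ref{lem Lip}, $\psi_j(R)\le2R$ and $\psi_k(R)\le1$. We must show that $\psi_1$ is bounded. We use the following decomposition twice: first to obtain a sublinear bound, and then to improve that bound to a constant.

\begin{lem}\label{lem identity}
Let $m\ge2$ and $d\ge1$ be integers, and set $n=m^d$ and $T=(6dmn)^2$. Let $a,b,y\in M$ have norm at most $R$, and set $x=[a,b]$. Then
\[
(xy)^n=z_1\cdots z_T\cdot c_1\cdots c_{2d+1}\cdot y^n,
\]
where the following hold.
\begin{enumerate}[$(1)$]
\item Each $z_i$ is a commutator of two conjugates of $x^{\pm1}$.
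\item Each $c_i$ is a commutator of two elements of norm at most $2mnR$.
\item $\sum_i\nu(c_i)\le10nR/m$.
\end{enumerate}
\end{lem}
\begin{proof}
By expansion in base $m$, each integer $i$ with $0\le i<n$ is reached from $0$ by taking fewer than $m$ steps of size $m^l$ for each $l=0,\dots,d-1$. In the polynomial ring $\ZZ[\xi]$, a step from $h$ to $h+m^l$ contributes $(\xi^{m^l}-1)\xi^h$ to the telescoping sum for $\xi^i-1$. Summing over $i$, we obtain
\begin{equation}\label{eq poly}
\sum_{i=0}^{n-1}\xi^i-n=\sum_{l=0}^{d-1}(\xi^{m^l}-1)P_l(\xi),
\end{equation}
where $P_l$ has non-negative integer coefficients and $P_l(1)\le mn$.

For $t\in\{y,a\}$, let $g_l(t)$ be a product, in any order, of the elements $t^hxt^{-h}$, each repeated as often as the coefficient of $\xi^h$ in $P_l$. Set
\[
c(t)=\prod_{l=0}^{d-1}[t^{m^l},g_l(t)].
\]
Conjugation by $t^{m^l}$ replaces $h$ by $h+m^l$. Thus $c(t)$ is a word of length at most $2dmn$ in the symbols $t^hxt^{-h}$ and their inverses. The exponent sum of the symbol $t^hxt^{-h}$ is the coefficient of $\xi^h$ in \eqref{eq poly}.

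By \eqref{eq power}, $(xy)^ny^{-n}$ is a product of the $n$ symbols $y^hxy^{-h}$ with $0\le h<n$. By \eqref{eq comm}, $[a^n,b]$ is a product of the $n$ symbols $a^hxa^{-h}$ with $0\le h<n$. Identify the two symbols with $h=0$, both of which stand for $x$. Then
\[
z=(xy)^ny^{-n}\cdot\big(c(y)\,c(a)^{-1}[a^n,b]\big)^{-1}
\]
is a word of length at most $2n+4dmn\le6dmn$ in which every symbol has exponent sum zero. At most $T$ interchanges of adjacent letters turn it into a word representing $1$. Each interchange splits off one factor as in (1), since
\[
g\,s s'\,g'=(g[s,s']g^{-1})\cdot g\,s's\,g'.
\]
After padding with $[x,x]=1$, we have $z=z_1\cdots z_T$.

Let $c_1,\dots,c_{2d+1}$ be the commutators that make up $c(y)\,c(a)^{-1}[a^n,b]$. Since $\nu(x)\le2R$, we have $\nu(g_l(t))\le2mnR$, and (2) follows. Finally,
\[
\sum_i\nu(c_i)\le4R\sum_{l=0}^{d-1}m^l+2\nu(b)\le8m^{d-1}R+2R\le\frac{10nR}{m}.\qedhere
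\]
\end{proof}

\begin{lem}\label{lem rec}
With $m,d,n,T$ as above, for $1\le j<k$ and $R\ge1$,
\[
\psi_j(R)\le\min\Big\{\frac{10R}{m},\ \frac{2d+1}{n}\,\psi_1(3mnR)\Big\}+T\,\psi_{j+1}(5TR).
\]
\end{lem}
\begin{proof}
Take $a,b,y$ as in the definition of $\psi_j(R)$, apply Lemma \ref{lem identity}, and set $y'=c_1\cdots c_{2d+1}y^n$. The element $y^n$ and all products $c_i\cdots c_{2d+1}y^n$ have norm at most $6nR\le3mnR$. Remove the $c_i$ one at a time, using either Lemma \ref{lem Lip} or the definition of $\psi_1$. This gives
\[
|\onu(y')-\onu(y^n)|\le\min\{10nR/m,\ (2d+1)\psi_1(3mnR)\}.
\]
Each $z_i$ is a commutator of two elements of $B_j$ of norm at most $2R$. All products $z_i\cdots z_Ty'$ have norm at most $4TR+6nR\le5TR$. Hence
\[
|\onu((xy)^n)-\onu(y')|\le T\,\psi_{j+1}(5TR).
\]
Add the two inequalities and divide by $n$.
\end{proof}

\begin{lem}\label{lem sublinear}
There exist $A\ge0$ and $\theta\in[0,1)$ such that $\psi_1(R)\le AR^\theta$ for all $R\ge1$.
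\end{lem}
\begin{proof}
The function $\psi_k$ is bounded. Suppose that $\psi_{j+1}(R)=O(R^\eta)$ with $0\le\eta<1$. Take $d=1$ in Lemma \ref{lem rec}, so that $T=36m^4$. We obtain
\[
\psi_j(R)\le10R/m+A'm^8R^\eta
\]
with $A'$ independent of $m$ and $R$. The choice $m=\lceil2R^{(1-\eta)/9}\rceil$ gives $\psi_j(R)=O(R^{(8+\eta)/9})$. The lemma follows by downward induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop bounded}$]
Take $\theta$ from Lemma \ref{lem sublinear}, and fix $d$ so large that $(d+1)\theta<d$.

\smallskip\noindent
\textbf{Claim.} For $1\le j\le k$ and $\varepsilon>0$, there exist $C\ge0$ and finitely many pairs $(\lambda_i,\kappa_i)$, with $\lambda_i>0$ and $\kappa_i\ge1$, such that
\[
\sum_i\lambda_i\kappa_i^\theta\le\varepsilon\qquad\text{and}\qquad\psi_j(R)\le C+\sum_i\lambda_i\psi_1(\kappa_iR)\quad\text{for all }R\ge1.
\]

For $j=k$, take $C=1$ and no pairs. Assume the claim for $j+1$. By the choice of $d$, we can fix $m$ so large that $n=m^d$ satisfies
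\[
\frac{2d+1}{n}(3mn)^\theta\le\frac\varepsilon2.
\]
This fixes $T$. Apply the claim for $j+1$ with $\varepsilon/(2T(5T)^\theta)$ in place of $\varepsilon$, obtaining $C$ and $(\lambda_i,\kappa_i)$. By Lemma \ref{lem rec}, the claim for $j$ holds with the constant $TC$ and the pairs $((2d+1)/n,\,3mn)$ and $(T\lambda_i,\,5T\kappa_i)$. This proves the claim.

\smallskip
Now take $j=1$ and $\varepsilon=1/2$. Then also $\sum_i\lambda_i\le1/2$. Suppose that $A\ge0$ and that $\psi_1(R)\le2C+AR^\theta$ for all $R\ge1$. Then, for all $R\ge1$,
\[
\psi_1(R)\le C+\sum_i\lambda_i(2C+A\kappa_i^\theta R^\theta)\le2C+\frac A2R^\theta.
\]
By Lemma \ref{lem sublinear} the supposition holds for some $A$. Iterating, we obtain $\psi_1\le2C$.
\end{proof}

\subsection{Construction of quasimorphisms}
The next lemma follows the idea of Calegari and Zhuang \cite{CZ} of applying the Hahn--Banach theorem to an abelian asymptotic cone; see also \cite{KL}.

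\begin{lem}\label{lem HB}
Let $P$ be a group and $M$ a subgroup containing $[P,P]$. Let $\mu$ be a norm on $M$ that is invariant under conjugation by $P$ and bounded on $B_1(P)$. For every $x\in M$ there exists $f\in\Qh(P)$ such that $|f|\le\mu$ on $M$ and $f(x)=\overline\mu(x)$.
\end{lem}
\begin{proof}
Suppose that $\mu\le C$ on $B_1(P)$. The sequences $(y_n)_{n\ge1}$ in $M$ with $\mu(y_n)=o(n)$ form a normal subgroup of the group of all sequences in $P$. This subgroup contains every commutator, so the quotient $E$ is abelian. We write $E$ additively.

Let $E_0\subset E$ consist of the classes of sequences in $M$ with $\mu(y_n)=O(n)$. The function $\sigma([y_n])=\limsup_n\mu(y_n)/n$ is a well-defined norm on the group $E_0$. Since $E_0$ is abelian, the stabilization $\overline\sigma\le\sigma$ is subadditive. It therefore defines a seminorm on $E_0\otimes\mathbb Q$.

For $y\in P$, let $\iota(y)\in E$ be the class of $(y^n)_n$. Then $\iota(y^l)=l\,\iota(y)$ for all $l\in\ZZ$. If $y\in M$, then $\iota(y)\in E_0$ and $\overline\sigma(\iota(y))=\overline\mu(y)$.

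The Hahn--Banach theorem holds, with the usual proof, for real-valued additive maps on rational vector spaces. It gives a homomorphism $\lambda\colon E_0\to\RR$ with $|\lambda|\le\overline\sigma$ and $\lambda(\iota(x))=\overline\mu(x)$. Since $\RR$ is divisible, $\lambda$ extends to $E$. Set $f=\lambda\circ\iota$. Then $f$ is homogeneous, $f(x)=\overline\mu(x)$, and $|f|\le\mu$ on $M$.

Let $y,z\in P$. By \eqref{eq power}, $(yz)^nz^{-n}$ is a product of $n$ conjugates of $y$, and each conjugate has the form $[g,y]y$. Hence $(yz)^nz^{-n}y^{-n}$ is a product of $n$ commutators. Thus $\iota(yz)-\iota(z)-\iota(y)$ lies in $E_0$, and $\sigma$ is at most $C$ on it. Therefore $D(f)\le C$.
\end{proof}

\section{Geometric computation of the defect}\label{sec geom}

We use two classical theorems. Nielsen's theorem states that, if $(g,h)$ and $(g',h')$ are bases of a free group of rank two, then $[g,h]$ is conjugate to $[g',h']^{\pm1}$ \cite[Theorem 3.9]{MKS}. Scott's theorem states that every finitely generated subgroup of the fundamental group of a compact surface is the fundamental group of an incompressible compact subsurface of some finite cover \cite{Scott}. The use of Scott's theorem to study quasimorphisms goes back to Calegari \cite{CaFaces,CaLaws}.

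\begin{lem}\label{lem cover}
Let $F$ be the free group with basis $(a,b)$, and let $k\ge2$. There exist integers $g,l\ge1$ with $g+l\ge3$, and a relation
\[
y_1\cdots y_l\cdot c_1\cdots c_{g-1}\cdot s=1
\]
in $F$, with the following properties. Each $c_i$ is a commutator, $s\in B_k(F)$, and $y_i$ is conjugate to $[a,b]^{e_i}$, where $e_i\ge1$ and $\sum_ie_i=2g+l-2$.
\end{lem}
\begin{proof}
Identify $F$ with the fundamental group of a hyperbolic one-holed torus $\Sigma_0$ with geodesic boundary $[a,b]$, and lift $F$ to $\mathrm{SL}(2,\RR)$. Every non-trivial element of $F$ is hyperbolic. The axes of two such elements $h,h'$ cross if and only if $\operatorname{tr}[h,h']<2$. Indeed, we may assume that $h=\mathrm{diag}(t,t^{-1})$ and $h'=(h'_{ij})$. Then
\[
\operatorname{tr}[h,h']=2-h'_{12}h'_{21}(t-t^{-1})^2,
\]
and the fixed points of $h'$ are real numbers of opposite signs exactly when $h'_{12}h'_{21}>0$.

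No non-trivial element of $F$ commutes with all its conjugates. By induction on $k$, there is therefore a non-trivial $h\in B_k(F)\subset F^{(2)}$. A simple closed geodesic in $\Sigma_0$ is either non-separating or the boundary. In both cases its non-zero powers survive in the Heisenberg quotient of $F$, so they do not lie in $F^{(2)}$. Hence the closed geodesic of $h$ has a transverse self-intersection. Equivalently, the axis of $h$ crosses the axis of some conjugate $h'$ of $h$. The group $H=\langle h,h'\rangle$ is free with basis $(h,h')$. By Nielsen's theorem and the trace criterion, the two axes cross for every basis of $H$.

By Scott's theorem, $H=\pi_1(Y)$ for an incompressible compact subsurface $Y$ in the interior of a connected finite cover $\Sigma$ of $\Sigma_0$. Since $H$ has rank two, $Y$ is a pair of pants or a one-holed torus. A pair of pants would give a basis of $H$ represented by disjoint simple closed curves in $\Sigma$, whose axes do not cross. So $Y$ is a one-holed torus. By Nielsen's theorem, its boundary is conjugate to $[h,h']^{\pm1}$, which lies in $B_{k+1}(F)\subset B_k(F)$.

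Let $g$ be the genus of $\Sigma$, and let $e_1,\dots,e_l$ be the degrees of its boundary components over $\partial\Sigma_0$. Since $\chi(\Sigma_0)=-1$, the degree of the cover is $\sum_ie_i=-\chi(\Sigma)=2g+l-2$. The closure of $\Sigma-Y$ is connected, of genus $g-1$, with $l+1$ boundary components. The standard relation in its fundamental group is the required one. Finally, $g=l=1$ would give $y_1\in F^{(2)}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop defect}$]
Let $\Delta$ be the supremum in the statement, and set $D=D(f)$. By \eqref{eq Bavard}, $\Delta\le2D$. For the reverse inequality we may assume $k\ge2$, by Lemma \ref{lem basic} (2).

Substitute arbitrary elements $a,b\in M$ in the relation of Lemma \ref{lem cover}. Set $e=2g+l-2$ and $y=y_2\cdots y_l\,c_1\cdots c_{g-1}$. Since $ys=y_1^{-1}$, we have $f(sy)=f(ys)=-e_1f([a,b])$. The product $y$ has $g+l-2\ge1$ factors, and $|f(c_i)|\le D$. Hence
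\[
|f(y)-(e-e_1)f([a,b])|\le(g+l-3)D+(g-1)D=(e-2)D.
\]
It follows that $e\,|f([a,b])|\le\Delta+(e-2)D$. The number $e$ depends only on $k$. Taking the supremum over $a,b$ and using \eqref{eq Bavard}, we obtain $2D\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm norm}$]
For $z\in M$, set
\[
\mu(z)=\sup_{y\in M}|\onu(zy)-\onu(y)|.
\]
Taking $y=1$ gives $\onu\le\mu$, and Lemma \ref{lem Lip} gives $\mu\le\nu$. The function $\mu$ is symmetric, subadditive and conjugation-invariant. Thus it is a norm with $\overline\mu=\onu$. By Proposition \ref{prop bounded}, it is bounded on $B_1(M)$.

Lemma \ref{lem HB} with $P=M$ gives $f\in\Qh(M)$ with $|f|\le\mu\le\nu$ and $f(x)=\onu(x)$. By Lemma \ref{lem Lip}, $|f(sy)-f(y)|\le1$ for all $s\in B_k(M)$ and $y\in M$. Proposition \ref{prop defect} now gives $2D(f)\le1$.
\end{proof}

\begin{rem}\label{rem words}
Let $w$ be any word that defines a solvable variety, such as $[X_1^2,X_2^2]$. Then some $\beta_k$ is a product of values of $w^{\pm1}$ in a free group. Hence the $w$-length on the verbal subgroup $M$ of any group is bounded on $B_k(M)$, and Theorem \ref{thm norm} applies to a multiple of it. With Corollary \ref{cor Dw}, whose proof is unchanged, this gives $\scl_w(x)=\max_f|f(x)|/D_w(f)$ for such words too. We do not know whether this formula holds for every word, for instance for $[X_1^p,X_2]$ with $p$ a large prime.
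\end{rem}

\section{Proof of the main theorem}\label{sec main}

In this section $w=[u,v]$, and we write $K=N_u$, $L=N_v$ and $M=N_w=[K,L]$. The group $G$ acts on $\Qw$ from the right by $(f\cdot g)(y)=f(gyg^{-1})$, and this action preserves $D_w$. For a subword $t$ of $w$, set
\[
V_t=\{f\in\Qw\mid f\text{ is bounded on }S_t\cap M\}.
\]
This is a $G$-invariant subspace, and $V_w=\Qw$. We first show that boundedness on $w$-commutators forces some invariance.

\begin{lem}\label{lem inv}
\begin{enumerate}[$(1)$]
\item Let $[p,q]$ be a subword of $w$, and let $f\in V_{[p,q]}$. Then $f\cdot a-f\in V_q$ for $a\in N_p$, and $f\cdot b-f\in V_p$ for $b\in N_q$.
\item Let $t$ be a subword of $w$. If $g\in N_pN_q$ for every subword $[p,q]$ of $t$, then $g$ acts trivially on $V_t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $a\in S_p$ and $y\in S_q\cap M$, we have $[a,y]\in S_{[p,q]}\cap M$ and
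\[
(f\cdot a-f)(y)\sim_{D(f)}f([a,y]).
\]
Hence $f\cdot a-f\in V_q$. Thus $S_p$, and therefore $N_p$, acts trivially on $(V_{[p,q]}+V_q)/V_q$. The other assertion is symmetric.

(2) We use induction on $t$. If $t$ is a letter, then $S_t\supset M$, so $V_t=0$ by homogeneity. Let $t=[p,q]$ and $f\in V_t$, and write $g=ab$ with $a\in N_p$ and $b\in N_q$. By (1),
\[
f'=f\cdot g-f=\big((f\cdot a)\cdot b-f\cdot a\big)+(f\cdot a-f)\in V_p+V_q.
\]
By induction $g$ fixes $f'$, so $f\cdot g^n=f+nf'$ for all $n\ge1$. Since the action is isometric, $nD_w(f')\le2D_w(f)$ for all $n$. Hence $f'=0$.
\end{proof}

The next lemma is close in spirit to the conciseness of outer commutator words; compare \cite{FM}.

\begin{lem}\label{lem hom}
For every outer commutator word $w$ and all normal subgroups $N_i$, a homomorphism $N_w\to\RR$ that is bounded on $S_w$ is zero.
\end{lem}
\begin{proof}
We use induction on $w$. The case of a letter is clear. Let $w=[u,v]$, and let $f\in\Qw$ be a homomorphism.

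Suppose first that $f$ is $L$-invariant, and let $a\in S_u$. By \eqref{eq comm}, the map $b\mapsto f([a,b])$ is a homomorphism on $L$. It is bounded on $S_v$, so it is zero by induction. Hence $f$ vanishes on $S_w$, and $f=0$. In the same way, $f=0$ if $f$ is $K$-invariant.

In general, let $a\in K$. By Lemma \ref{lem inv} (1), the homomorphism $f\cdot a-f$ lies in $V_v$. We have $L\subset N_pN_q$ for every subword $[p,q]$ of $v$, so $L$ acts trivially on $V_v$ by Lemma \ref{lem inv} (2). The previous paragraph gives $f\cdot a-f=0$. Thus $f$ is $K$-invariant, and so $f=0$.
\end{proof}

\begin{prop}\label{prop balanced}
Assume that $(w;N_1,\dots,N_r)$ is balanced, and let $f\in\Qw$. Then $|f([a,b])|\le D(f)$ for all $a\in K$ and $b\in L$.
\end{prop}
\begin{proof}
By Lemma \ref{lem inv} (2) with $t=w$, the function $f$ is $KL$-invariant. Set $D=D(f)$. For $a,a'\in K$ and $b,b'\in L$, the identities \eqref{eq comm} give
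\[
f([aa',b])\sim_Df([a,b])+f([a',b]),\qquad f([a,bb'])\sim_Df([a,b])+f([a,b']).
\]
By the first relation, the limit $\varphi(a,b)=\lim_nf([a^n,b])/n$ exists and satisfies $\varphi(a,b)\sim_Df([a,b])$. By the second, $\varphi(a,\cdot)$ is a homomorphism on $L$. Moreover,
\[
\varphi(aa',b)\sim_{4D}\varphi(a,b)+\varphi(a',b).
\]
Replacing $b$ by $b^n$ and letting $n\to\infty$, we see that $\varphi(\cdot,b)$ is a homomorphism on $K$.

For $a\in S_u$, the homomorphism $\varphi(a,\cdot)$ is bounded on $S_v$, so it is zero by Lemma \ref{lem hom}. Since $S_u$ generates $K$, we have $\varphi=0$. Therefore $f([a,b])\sim_D0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main thm}$]
(1) Choose $k\ge1$ with $B_k(M)\subset S_w$, by Lemma \ref{lem basic}. Proposition \ref{prop defect} gives $2D(f)\le D_w(f)$ for $f\in\Qw$, and Lemma \ref{lem hom} gives $D(f)>0$ if $f\ne0$. By Corollary \ref{cor Dw}, $|f(x)|\le D_w(f)\,\scl_w(x)$.

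Conversely, Theorem \ref{thm norm} applied to $\nu=\cl_w$ gives $f\in\Qh(M)$ with $|f|\le\cl_w$ and $f(x)=\scl_w(x)$. Then $f\in\Qw$, and $D_w(f)\le1$ by Corollary \ref{cor Dw}. If $\scl_w(x)>0$, this $f$ is non-zero and attains the maximum. If $\scl_w(x)=0$, both sides are zero.

(2) Let $f\in\Qw$. By Proposition \ref{prop balanced},
\[
|f|\le2D(f)\,\cl_{K,L}\le2D(f)\,\cl_w.
\]
Together with (1) and Corollary \ref{cor Dw}, this gives $D_w(f)=2D(f)$ and $|f(x)|\le D_w(f)\,\scl_{K,L}(x)$. Hence $\scl_w(x)\le\scl_{K,L}(x)$ by (1). The reverse inequality holds because every $w$-commutator is a $(K,L)$-commutator.

It remains to pass from $M$ to $P=K\cap L$. If $f\in\Qh(K,L)$, then $f|_M\in\Qw$, and so
\begin{equation}\label{eq easy}
|f(x)|\le2D(f)\,\scl_{K,L}(x).
\end{equation}
Conversely, Lemma \ref{lem HB} applies to $M\subset P$ and $\mu=\cl_{K,L}$. It gives $f\in\Qh(P)$ with $f(x)=\scl_{K,L}(x)$ and $|f|\le\cl_{K,L}\le\cl_w$ on $M$. Thus $f\in\Qh(K,L)$. By \eqref{eq Bavard} and Proposition \ref{prop balanced},
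\[
D(f)=\sup_{a,b\in P}|f([a,b])|\le D(f|_M)=\tfrac12D_w(f|_M)\le\tfrac12.
\]
If $\scl_{K,L}(x)>0$, then $D(f)>0$ by \eqref{eq easy}, and $|f(x)|/(2D(f))\ge\scl_{K,L}(x)$. If $\scl_{K,L}(x)=0$, then \eqref{eq easy} suffices.
\end{proof}

\begin{rem}
Theorem \ref{main thm} also gives a formula for chains, parallel to that of \cite{KKMMM24}. In the balanced case, let $y_1,\dots,y_m\in K\cap L$ with $y_1\cdots y_m\in M$. Then $y_1^n\cdots y_m^n\in M$, and $f(y_1^n\cdots y_m^n)\sim_{mD(f)}n\sum_if(y_i)$. Hence
\[
\lim_{n\to\infty}\frac{\scl_w(y_1^n\cdots y_m^n)}{n}=\frac12\sup_{f\in\Qh(K,L)-\HH^1(K\cap L)}\frac{|f(y_1)+\dots+f(y_m)|}{D(f)}.
\]
\end{rem}

\section{On the coincidence of $\scl_w$ and $\scl_{N_u,N_v}$}\label{sec appl}

\begin{proof}[Proof of Corollary $\ref{cor}$]
In (1) and (3), $N_pN_q=G$ for every subword $[p,q]$. In (2), $N_pN_q=G^{(j)}$ for some $j\le k-1$, while $N_u=N_v=G^{(k-1)}$. So Theorem \ref{main thm} (2) applies in these three cases.

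The classes of groups in (4) are closed under taking subgroups. On their members every homogeneous quasimorphism is a homomorphism, by \cite[Section 2.4]{Ca}, \cite{CaLaws} and \cite{CaPL} respectively. By Theorem \ref{main thm} (1), $\Qw=0$ and $\scl_w=0$.
\end{proof}

For Theorem \ref{thm class} we need two more known results. Every non-trivial element of the commutator subgroup of a free group has $\scl\ge1/2$ (\cite{DH}, \cite[Theorem 4.111]{Ca}). If $g_i\in[G_i,G_i]$ has infinite order for $i=1,2$, then
\[
\scl_{G_1*G_2}(g_1g_2)=\scl_{G_1}(g_1)+\scl_{G_2}(g_2)+\tfrac12
\]
\cite[Theorem 2.93]{Ca}.

\begin{proof}[Proof of Theorem $\ref{thm class}$]
Apply Theorem \ref{main thm} and Proposition \ref{prop balanced} to the word $[X_1,X_2]$ and the pair $(N_u,N_v)$ of subgroups of $F$. For every $w$ we obtain
\begin{equation}\label{eq half}
\tfrac12\le\scl_F(w)\le\scl_{N_u,N_v}(w)\le\tfrac12.
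\end{equation}

Assume (1). For every subword $[p,q]$, the elements $u,v\in F$ are products of values of $p$ and $q$. By substitution, $(w;G,\dots,G)$ is balanced for every group $G$. Theorem \ref{main thm} gives (2) and (3), and \eqref{eq half} gives (4).

Assume that (1) fails. Then there is a subword $[p,q]\ne w$ such that $J=N_pN_q\subset F$ does not contain $N_uN_v$. By symmetry we may assume that $[p,q]$ is a subword of $v$. Then $N_v\subset J$, so $N_u\not\subset J$. The subgroup $J$ is preserved by every endomorphism of $F$, and therefore $u\notin J$. Also $N_w\subset[N_p,N_q]\subset[J,J]$. We claim that
\[
\rho:=\scl_J(w)\ge\tfrac32.
\]

Write $F=F_u*F_v$, where the factors are generated by the letters of $u$ and of $v$. Set $\Gamma=F_u/(J\cap F_u)$, and let $\pi\colon F\to\Gamma*F_v$ be the projection. The retraction $F\to F_u$ maps $J$ into $J\cap F_u$. Hence $\pi(J)$ lies in the kernel of $\Gamma*F_v\to\Gamma$, which is the free product of the groups $gF_vg^{-1}$ for $g\in\Gamma$. Since $\pi(u)\ne1$, the two factors of
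\[
\pi(w)=\big(\pi(u)v\pi(u)^{-1}\big)\cdot v^{-1}
\]
lie in distinct free factors. They are non-trivial commutators there. The two results recalled above, and the monotonicity of $\scl$ under homomorphisms, prove the claim.

Every $s\in S_w$ is the image of $w$ under an endomorphism of $F$, so $\scl_J(s)\le\rho$. Let $f\in\Qh(J)$. By Bavard's theorem for $J$, we have $|f|\le2\rho D(f)$ on $S_w$. Hence $f|_{N_w}\in\Qw$ and $D_w(f|_{N_w})\le(2\rho+1)D(f)$. By the same theorem, $|f(w)|/D(f)$ can be made arbitrarily close to $2\rho$. Therefore
\[
\scl_w(w)\ge\frac{2\rho}{2\rho+1}\ge\frac34
\qquad\text{and}\qquad
\frac12\sup_{f\in\Qw-\{0\}}\frac{|f(w)|}{D(f)}\ge\rho>1\ge\scl_w(w).
\]
In view of \eqref{eq half}, each of (2), (3) and (4) fails.
\end{proof}

The bound $3/4$ is attained by $w=[X,\beta_2]$. Indeed, Calegari and Zhuang showed that $w=[X,v]$ satisfies $\scl_w(w)\le(1+\scl_v(v))/2$ \cite[Section 2]{CZ}, and $\scl_{\beta_2}(\beta_2)=1/2$.

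\begin{rem}
For $w=\gamma_3$ and $N_i=G$, Corollary \ref{cor} (1) can be checked directly. Let $x=[a,b]$ with $b\in[G,G]$, and let $y\in N_w$. Two conjugates of $x$ differ by one $w$-commutator. By \eqref{eq comm} and \eqref{eq power}, $(xy)^ny^{-n}$ and $[a^n,b]$ therefore differ by at most $n$ of them. Since $\cl_w([a^n,b])\le\cl_{G,G}(b)$, we get $\scl_w(xy)\le\scl_w(y)+1$. Hence $\scl_w\le\cl_{G,[G,G]}$, and stabilizing gives the assertion.

In a free group $F$, Nielsen moves show that every single commutator lying in $[F,[F,F]]$ is an $(F,[F,F])$-commutator. Its stable $\gamma_3$-length is thus at most $1/2$. The value $1$ stated for certain such elements in the introduction of \cite{CZ} should therefore be read as an upper bound.
\end{rem}

We end by showing that the duality fails for subnormal subgroups, even up to a multiplicative constant. The argument uses commuting conjugates, as in \cite{BIP}. A similar phenomenon in the infinite braid group was found in \cite{BK}.

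\begin{eg}
Let $F$ be the free group with basis $(a,b)$. Set $A=\bigoplus_{i\in\ZZ}F$ and $G=A\rtimes\langle t\rangle$, where $t$ is the shift. For $y\in F$, let $y_i$ be its copy in the $i$-th factor. The $0$-th factor $H$ is normal in $A$, and $A$ is normal in $G$. Let $\nu$ be the word length on $[G,H]\subset A$ with respect to all conjugates of the elements $[g,h]^{\pm1}$ with $g\in G$ and $h\in H$. Set $x=[a,b]$.

First, $\onu(x_0)>0$. Choose $\varphi\in\Qh(F)$ with $\varphi(x)\ne0$, and let $\Phi\colon A\to\RR$ be the sum of the values of $\varphi$ on the coordinates. Each generator is a product of two elements that are supported in one coordinate each and have opposite values of $\Phi$. Multiplication by a generator therefore changes $\Phi$ by at most $2D(\varphi)$. Hence $n|\varphi(x)|\le2D(\varphi)\,\nu(x_0^n)$ for all $n\ge1$.

On the other hand, let $f\in\Qh([G,H])$ be bounded on the elements $[g,h]$. Since $f([t^i,x_0^n])=n(f(x_i)-f(x_0))$, we have $f(x_i)=f(x_0)$ for all $i$. The element
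\[
x_1\cdots x_n=[a_0^{-n}a_1\cdots a_n,\ b_{-1}^{-n}b_1\cdots b_n]
\]
is a single commutator in $[G,H]$. Thus $n|f(x_0)|\le D(f)$ for all $n$, and $f(x_0)=0$.
\end{eg}

\end{document}
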